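\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}
\title[The Ericksen-Leslie system]{A short proof of the well-posedness of the Ericksen-Leslie system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Wang, Zhang and Zhang on the Ericksen-Leslie system in $\R^3$: local well-posedness, a blow-up criterion of Beale-Kato-Majda type, and global existence for small data. The velocity and the gradient of the director solve a single strongly parabolic equation in divergence form, which obeys the same energy inequality as the Navier-Stokes equations. The proof uses no compactness argument, maximal regularity theory or logarithmic Sobolev inequality.
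\end{abstract}
\maketitle

\section{Introduction}

In the continuum theory of Ericksen \cite{E} and Leslie \cite{Les}, a nematic liquid crystal filling $\R^3$ is described by a velocity $v$, a pressure $p$ and a unit vector field $n$, the director. With equal elastic constants, the equations are
\begin{equation}\label{EL}
\left\{
\begin{aligned}
&v_t+v\cdot\na v=-\na p+\frac{\gamma}{Re}\Delta v+\frac{1-\gamma}{Re}\na\cdot(\sigma^L+\sigma^E),\\
&\na\cdot v=0,\\
&n\times(\Delta n-\gamma_1N-\gamma_2Dn)=0,
\end{aligned}\right.
\end{equation}
where $Re>0$ and $0<\gamma<1$. We write $(\na v)_{ij}=\pa_iv_j$ and $(\na\cdot\sigma)_j=\pa_i\sigma_{ij}$. The symmetric and antisymmetric parts of a matrix $G$ are $G^+$ and $G^-$, and
\[
D=(\na v)^+,\qquad \Omega=(\na v)^-,\qquad N=n_t+v\cdot\na n+\Omega n.
\]
The Ericksen stress is $\sigma^E=-\na n\odot\na n=-(\pa_in\cdot\pa_jn)_{ij}$, and the Leslie stress is
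\begin{align*}
\sigma^L={}&\alpha_1(n\cdot Dn)\,n\otimes n+\alpha_2\,n\otimes N+\alpha_3\,N\otimes n\\
&+\alpha_4D+\alpha_5\,n\otimes Dn+\alpha_6\,Dn\otimes n.
\end{align*}
The coefficients are subject to
\begin{equation}\label{parodi}
\gamma_1=\alpha_3-\alpha_2>0,\qquad \gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3,
\end{equation}
the last equality being Parodi's relation \cite{P}. We also impose the dissipation condition found by Wang, Zhang and Zhang \cite{WZZ}:
\begin{equation}\label{beta}
\beta_2\ge0,\qquad 2\beta_2+\beta_3\ge0,\qquad \beta_1+\tfrac32\beta_2+\beta_3\ge0,
\end{equation}
where $\beta_1=\alpha_1+\gamma_2^2/\gamma_1$, $\beta_2=\alpha_4$ and $\beta_3=\alpha_5+\alpha_6-\gamma_2^2/\gamma_1$. These are the hypotheses of \cite{WZZ}, where the physical sign $\gamma_1>0$ is used tacitly.

The analysis of \eqref{EL} began with simpler models. Lin and Liu \cite{LL} replaced the constraint $|n|=1$ by a Ginzburg-Landau penalty. For the system without Leslie stress, Huang and Wang \cite{HW} proved a blow-up criterion in the spirit of \cite{BKM}. Hong, Li and Xin \cite{HLX} obtained $H^1$ strong solutions of that system, and further criteria, for unequal elastic constants.

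For the full system \eqref{EL}, local well-posedness, the blow-up criterion and global existence for small data are due to Wang, Zhang and Zhang \cite{WZZ}. Their approximate system keeps the projection $n\times(\,\cdot\times n)$ in the director equation. Its dissipation therefore controls only $n\times\Delta n$, and the cancellations are followed term by term. The blow-up criterion then requires refined high order estimates and a logarithmic Sobolev inequality, and small data require another set of estimates. Wang and Wang \cite{WW} extended this method to unequal elastic constants. Two other approaches are available. Feng, Hong and Mei \cite{FHM} construct strong solutions as limits of the Ginzburg-Landau approximation. Hieber and Pr\"uss \cite{HP} establish maximal $L^p$-regularity for the linearized system in a bounded domain, without Parodi's relation, and apply the theory of quasilinear parabolic equations.

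The aim of this paper is a short proof of the theorems of \cite{WZZ}. Put
\[
\cS^m_T=C([0,T];H^m(\R^3))\cap L^2(0,T;H^{m+1}(\R^3)).
\]
A \emph{solution} on $[0,T]$ is a pair with $|n|=1$, $(v,\na n)\in\cS^1_T$ and $v_t,n_t\in L^2(0,T;L^2)$ that satisfies \eqref{EL} almost everywhere for some $\na p\in L^2(0,T;L^2)$. The conditions on $v_t$, $n_t$ and $\na p$ are no restriction: the third equation determines $n_t$, and the Helmholtz decomposition of the first then determines $v_t$ and $\na p$.

\begin{Theorem}\label{local}
Assume \eqref{parodi} and \eqref{beta}. Let $m\ge1$ be an integer, and let $v_0,\na n_0\in H^m(\R^3)$ with $\na\cdot v_0=0$ and $|n_0|=1$. Then \eqref{EL} has a unique solution with data $(v_0,n_0)$ on an interval $[0,T]$, and $(v,\na n)\in\cS^m_T$. The time $T>0$ depends only on the coefficients and on an upper bound for $\|(v_0,\na n_0)\|_{H^1}$. The $H^m$ regularity persists up to the maximal existence time $T^*$, and if $T^*<\infty$, then
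\[
\int_0^{T^*}\big(\|\na\times v\|_{L^\infty}+\|\na n\|_{L^\infty}^2\big)\,\mathrm{d}t=\infty.
\]
\end{Theorem}

\begin{Theorem}\label{global}
There is $\varepsilon_0>0$, depending only on the coefficients, such that $T^*=\infty$ in Theorem \ref{local} whenever $\|(v_0,\na n_0)\|_{H^1}\le\varepsilon_0$.
\end{Theorem}

The case $m=2s\ge4$ contains Theorems 1.1 and 1.2 of \cite{WZZ}. The uniqueness class there is contained in ours, and the smallness assumption there is stronger.

The proof rests on writing \eqref{EL} as one equation in divergence form for $U=(v,\na n)$, with a coefficient matrix $M(n)$ that is coercive for every $n\in\R^3$. As $\na n$ is part of the unknown, a derivative falling on $M(n)$ just produces another quadratic term. A single product estimate then gives
\[
\ddt\|U\|_{H^m}^2+c\|\na U\|_{H^m}^2\le K\|U\|_{L^\infty}^2\|U\|_{H^m}^2,
\]
with $K$ depending on $U$ only through $\|n\|_{L^\infty}$. Consequently the lifespan is governed by the $H^1$ norm, and the blow-up criterion and the small data result both reduce to estimates of first derivatives.

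Several ingredients are borrowed. From \cite{WZZ} come the cancellation between the stress and the director equation, the insertion of powers of $|n|$ that keeps the viscous term nonnegative off the sphere, and the use of Friedrichs' method. We reprove what we need. Solving a parabolic equation without the constraint and recovering $|n|=1$ afterwards is a standard device for the harmonic map flow \cite{ES}, and it is used for \eqref{EL} in \cite{HP}. First order estimates for the model without Leslie stress appear in \cite{HW,HLX}. The convergence of the approximations follows the pattern of \cite[Chapter 3]{MB}.

Section 2 contains the algebra, and Section 3 the formulation in divergence form. Theorems \ref{local} and \ref{global} are proved in Sections 4 and 5.

\section{Basic dissipation relation}

Let $\lambda^2=(1-\gamma)/Re$ with $\lambda>0$. Replace $(v,n,p)$ by $(v/\lambda,n,p/\lambda^2)(t/\lambda,x)$, and $\alpha_i$ by $\lambda\alpha_i$. This preserves \eqref{parodi} and \eqref{beta}, so we may assume that the first equation is
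\[
v_t+v\cdot\na v=-\na p+\nu\Delta v+\na\cdot(\sigma^L+\sigma^E),\qquad\nu>0.
\]
Set $\mu_1=1/\gamma_1$ and $\mu_2=-\gamma_2/\gamma_1$. For any $n\in\R^3$, define linear maps $A(n):\R^{3\times3}\to\R^{3\times3}$ and $B(n):\R^{3\times3}\to\R^3$ by
\begin{align*}
A(n)F:G&=\beta_1(n\cdot F^+n)(n\cdot G^+n)+\beta_2|n|^4F^+:G^++\beta_3|n|^2F^+n\cdot G^+n,\\
B(n)G&=-G^-n+\mu_2\big(|n|^2G^+n-(n\cdot G^+n)n\big).
\end{align*}
Both are polynomial in $n$, and
\begin{equation}\label{tangent}
n\cdot B(n)G=0\qquad\text{for all $n$ and $G$.}
\end{equation}

\begin{Proposition}\label{algebra}
If $|n|=1$, the third equation of \eqref{EL} is equivalent to
\begin{equation}\label{director}
n_t+v\cdot\na n=\mu_1(\Delta n+|\na n|^2n)+B(n)\na v,
\end{equation}
and it implies $\sigma^L=A(n)\na v-B(n)^*\Delta n$.
\end{Proposition}

\begin{proof}
Since $N\cdot n=0$, the third equation says that
\begin{equation}\label{N}
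\gamma_1N=(I-n\otimes n)(\Delta n-\gamma_2Dn).
\end{equation}
This is \eqref{director}, because $n\cdot\Delta n=-|\na n|^2$. Next, for any matrix $G$, \eqref{parodi} gives
\begin{align*}
\sigma^L:G={}&\alpha_1(n\cdot Dn)(n\cdot G^+n)+\alpha_4D:G^++(\alpha_5+\alpha_6)Dn\cdot G^+n\\
&+\gamma_2Dn\cdot G^-n+N\cdot(\gamma_2G^+n+\gamma_1G^-n).
\end{align*}
The last term equals $-\gamma_1N\cdot B(n)G$. By \eqref{tangent} and \eqref{N}, this is $(\gamma_2Dn-\Delta n)\cdot B(n)G$, that is,
\[
-\Delta n\cdot B(n)G-\gamma_2Dn\cdot G^-n-\frac{\gamma_2^2}{\gamma_1}\big(Dn\cdot G^+n-(n\cdot Dn)(n\cdot G^+n)\big).
\]
Adding up, we find $\sigma^L:G=A(n)\na v:G-\Delta n\cdot B(n)G$.
\end{proof}

We collect the principal coefficients in the following operator on $\R^{3\times3}\times\R^3$:
\[
M(n)=\begin{pmatrix}\nu+A(n)&-B(n)^*\\ B(n)&\mu_1\end{pmatrix}.
\]

\begin{Proposition}\label{positive}
Let $c=\min(\nu,\mu_1)$. For all $n,h\in\R^3$ and all trace free $G$,
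\[
M(n)(G,h)\cdot(G,h)\ge c\,(|G|^2+|h|^2).
\]
\end{Proposition}

\begin{proof}
The off-diagonal blocks cancel, so it suffices to show $A(n)G:G\ge0$. By homogeneity and rotation invariance, take $n=(0,0,1)$. With $S=G^+$ and $S_{11}+S_{22}=-S_{33}$, we get
\begin{align*}
A(n)G:G={}&\beta_2\big(\tfrac12(S_{11}-S_{22})^2+2S_{12}^2\big)+(2\beta_2+\beta_3)(S_{13}^2+S_{23}^2)\\
&+(\beta_1+\tfrac32\beta_2+\beta_3)S_{33}^2,
\end{align*}
which is nonnegative by \eqref{beta}.
\end{proof}

\section{A formulation in divergence form}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$. Also $\|f\|_{H^m}^2=\sum_{|a|\le m}\|\pa^af\|^2$. Three standard facts will be used.

\smallskip
(i) \emph{Sobolev inequalities} \cite[Chapter II]{G}, \cite{N}. If $\na f\in L^2$, then $f$ differs by a constant from an $L^6$ function. For $f\in L^6$,
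\begin{equation}\label{sobolev}
\|f\|_6\le C\|\na f\|,\qquad \|f\|_\infty^2\le C\|\na f\|\,\|\na^2f\|.
\end{equation}

(ii) \emph{Moser's product inequality.} If $|a_1|+\dots+|a_r|=k$, then
\begin{equation}\label{moser}
\|\pa^{a_1}f_1\cdots\pa^{a_r}f_r\|\le C\sum_i\|\na^kf_i\|\prod_{j\ne i}\|f_j\|_\infty.
\end{equation}
This follows from H\"older's inequality and the Gagliardo-Nirenberg inequality $\|\na^jf\|_{2k/j}\le C\|f\|_\infty^{1-j/k}\|\na^kf\|^{j/k}$, $0\le j\le k$; see \cite{N}.

(iii) \emph{The Lions-Magenes lemma} \cite[Chapter III, Lemma 1.2]{T}. If $f\in L^2(0,T;H^1)$ and $f_t\in L^2(0,T;H^{-1})$, then $f\in C([0,T];L^2)$ and $\ddt\|f\|^2=2\langle f_t,f\rangle$.
\smallskip

By (i), there is a constant $e$ with $n_0-e\in L^6$, and necessarily $|e|=1$. Let $X$ be the closed subspace of $L^2$ consisting of the pairs $U=(v,\na n)$ with $\na\cdot v=0$, where $n:\R^3\to\R^3$ is \emph{not} required to have unit length. We normalize $n$ by $n-e\in L^6$. Then $U$ determines $n$, and \eqref{sobolev} gives
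\begin{equation}\label{nbound}
\|n\|_\infty\le1+C\|U\|_{H^1},\qquad \|n-\tilde n\|_6\le C\|U-\tilde U\|.
\end{equation}
Let $\PP$ be the Leray projection, and put
\[
\cD U=(\na v,\Delta n),\qquad \cD^*(S,g)=-(\PP\na\cdot S,\na g).
\]
For $W\in X\cap H^1$ we have $\langle\cD^*F,W\rangle=\langle F,\cD W\rangle$ and $\|\cD W\|=\|\na W\|$. By Proposition \ref{positive}, for every bounded field $n$,
\begin{equation}\label{coercive}
\langle M(n)\cD W,\cD W\rangle\ge c\|\na W\|^2.
\end{equation}
Define the flux
\begin{gather*}
\cF(U)=M(n)\cD U+Q(U),\\
Q(U)=\big(-v\otimes v-\na n\odot\na n,\ -v\cdot\na n+\mu_1|\na n|^2n\big).
\end{gather*}
The equation we shall solve in $X$ is
\begin{equation}\label{main}
U_t+\cD^*\cF(U)=0,\qquad U(0)=U_0:=(v_0,\na n_0).
\end{equation}
The following lemma contains the two nonlinear estimates needed to solve it.

\begin{Lemma}\label{flux}
{\rm(a)} If $m\ge1$, $U\in X\cap H^{m+1}$ and $|a|\le m$, then
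\[
\|\pa^a\cF(U)-M(n)\cD\pa^aU\|\le K\|U\|_\infty\|U\|_{H^m},
\]
where $K$ depends only on $m$, the coefficients and a bound for $\|n\|_\infty$.

{\rm(b)} If $U,\tilde U\in X\cap H^2$ and $Z=U-\tilde U$, then
\[
\|\cF(U)-\cF(\tilde U)-M(n)\cD Z\|\le C\big(\|U\|_{H^2}+\|\tilde U\|_{H^2}\big)\|Z\|,
\]
where $C$ depends only on the coefficients and a bound for $\|U\|_{H^1}+\|\tilde U\|_{H^1}$.
\end{Lemma}

\begin{proof}
(a) Let $k=|a|$. Let $w$ stand for a component of $v$ or for a function $q(n)\pa_in_j$ with $q$ a polynomial. Then
\[
\|w\|_\infty\le K\|U\|_\infty,\qquad\|\na^kw\|\le K\|\na^kU\|.
\]
Indeed, $\na^k(q(n)\pa_in_j)$ is a sum of products of components of $n$ carrying $k+1$ derivatives in total, so \eqref{moser} bounds it by $K\|\na^{k+1}n\|$.

The entries of $\na(M(n))$ are linear combinations of functions $w$, and those of $Q(U)$ are linear combinations of products $wU_l$. By the Leibniz rule, each entry of $\pa^a\cF(U)-M(n)\cD\pa^aU$ is therefore a linear combination of terms $\pa^bw\,\pa^{b'}U_l$ with $|b|+|b'|=k$. By \eqref{moser}, each of these has norm at most $K\|U\|_\infty\|\na^kU\|$.

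(b) The function to be estimated is $(M(n)-M(\tilde n))\cD\tilde U+Q(U)-Q(\tilde U)$. It is bounded pointwise by
\[
C|n-\tilde n|\big(|\na\tilde U|+|\tilde U|^2\big)+C\big(|U|+|\tilde U|\big)|Z|.
\]
By \eqref{nbound}, its norm is at most $C\big(\|\na\tilde U\|_3+\|\tilde U\|_6^2+\|U\|_\infty+\|\tilde U\|_\infty\big)\|Z\|$. The Sobolev embedding finishes the proof.
\end{proof}

In particular, by (a) and \eqref{nbound},
\begin{equation}\label{Fbound}
\parbox{0.8\textwidth}{$\cF$ maps bounded sets of $L^\infty(0,T;X\cap H^m)\cap L^2(0,T;H^{m+1})$ to bounded sets of $L^2(0,T;H^m)$.}
\end{equation}

\begin{Proposition}\label{equiv}
The map $(v,n)\mapsto(v,\na n)$ is a bijection between the solutions of \eqref{EL} on $[0,T]$ with data $(v_0,n_0)$ and the $X$-valued solutions of \eqref{main} in $\cS^1_T$.
\end{Proposition}

\begin{proof}
Write $\cF(U)=(S,g)$. By Proposition \ref{algebra}, when $|n|=1$ and $\na\cdot v=0$, the system \eqref{EL} is equivalent to
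\[
v_t+\na p=\na\cdot S,\qquad n_t=g.
\]
A solution of \eqref{EL} has $n(t)-n_0\in H^1\subset L^6$, so $n$ is correctly normalized. Applying $\PP$ to the first equation and $\na$ to the second gives \eqref{main}.

Conversely, let $U\in\cS^1_T$ solve \eqref{main}. Then $S,g\in L^2(0,T;H^1)$ by \eqref{Fbound}, and the first equation holds with $\na p=(I-\PP)\na\cdot S$. The function $n(t)-n_0-\int_0^tg$ lies in $L^6$ and has zero gradient, so $n_t=g$, which is \eqref{director}. It remains to show that $\phi=|n|^2-1=(n-n_0)\cdot(n+n_0)$ vanishes. We have $\phi\in L^2(0,T;H^1)$, $\phi_t\in L^2(0,T;L^2)$ and $\phi(0)=0$. By \eqref{director} and \eqref{tangent},
\[
\phi_t+v\cdot\na\phi=\mu_1\Delta\phi+2\mu_1|\na n|^2\phi.
\]
Hence $\ddt\|\phi\|^2\le4\mu_1\|\na n\|_\infty^2\|\phi\|^2$. Since $\na n\in L^2(0,T;L^\infty)$, Gronwall's inequality gives $\phi=0$.
\end{proof}

\section{Local well-posedness and blow-up criterion}

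We prove Theorem \ref{local} in five steps. By Proposition \ref{equiv}, we may work with \eqref{main}.

\medskip
\noindent{\bf Step 1.} Approximate solutions.

Let $J_R$ be the Fourier projection onto $\{|\xi|\le R\}$. It preserves $X$, and all Sobolev norms are equivalent on $X_R=J_RX$. Consider
\begin{equation}\label{approx}
U^R_t+\cD^*J_R\cF(U^R)=0,\qquad U^R(0)=J_RU_0.
\end{equation}
By Lemma \ref{flux}(b), $\cF:X_R\to L^2$ is Lipschitz on bounded sets, and $\cD^*J_R:L^2\to X_R$ is bounded. So \eqref{approx} is an ordinary differential equation in $X_R$, whose solution exists as long as it stays bounded.

\medskip
\noindent{\bf Step 2.} The energy inequality.

Let $U$ be either $U^R$ or a solution of \eqref{main} in $\cS^m_T$. For $|a|\le m$,
\begin{equation}\label{identity}
\frac12\ddt\|\pa^aU\|^2=-\langle\pa^a\cF(U),\cD\pa^aU\rangle.
\end{equation}
In the first case this holds because $J_RU=U$, and in the second by \eqref{Fbound} and (iii). By \eqref{coercive} and Lemma \ref{flux}(a), the right side is at most
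\[
-c\|\na\pa^aU\|^2+K\|U\|_\infty\|U\|_{H^m}\|\na\pa^aU\|.
\]
Summing over $a$ and using Young's inequality, we obtain
\begin{equation}\label{energy}
\ddt\|U\|_{H^m}^2+c\|\na U\|_{H^m}^2\le K\|U\|_\infty^2\|U\|_{H^m}^2.
\end{equation}

Fix $L>0$ with $\|U_0\|_{H^1}^2\le L$, and apply \eqref{energy} with $m=1$ to $y=\|U^R\|_{H^1}^2$. As long as $y\le2L$, \eqref{sobolev} and \eqref{nbound} bound the right side by a constant depending on $L$ times $\|\na^2U^R\|$. Thus
\[
y'+\frac c2\|\na U^R\|_{H^1}^2\le C_L,
\]
where $C_L>0$ is independent of $R$. By continuity, $U^R$ exists and satisfies $y\le2L$ on $[0,T]$ with $T=L/(2C_L)$. It is also bounded in $L^2(0,T;H^2)\subset L^2(0,T;L^\infty)$. Gronwall's inequality applied to \eqref{energy}, together with \eqref{Fbound}, now gives
\begin{equation}\label{uniform}
\sup_R\Big(\|U^R\|_{L^\infty(0,T;H^m)}+\|U^R\|_{L^2(0,T;H^{m+1})}+\|\cF(U^R)\|_{L^2(0,T;H^m)}\Big)<\infty.
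\end{equation}

\medskip
\noindent{\bf Step 3.} Existence.

Let $R\le R'$ and $Z=U^R-U^{R'}$. Since $J_{R'}Z=Z$,
\[
\frac12\ddt\|Z\|^2=-\langle\cF(U^R)-\cF(U^{R'}),\cD Z\rangle+\langle(I-J_R)\cF(U^R),\cD Z\rangle.
\]
By \eqref{coercive}, Lemma \ref{flux}(b) and Young's inequality,
\begin{equation}\label{difference}
\begin{aligned}
\ddt\|Z\|^2+c\|\na Z\|^2\le{}&C\big(\|U^R\|_{H^2}^2+\|U^{R'}\|_{H^2}^2\big)\|Z\|^2\\
&+CR^{-2}\|\cF(U^R)\|_{H^1}^2.
\end{aligned}
\end{equation}
Moreover $\|Z(0)\|\le R^{-1}\|\na U_0\|$. By \eqref{uniform} and Gronwall's inequality, $U^R$ converges in $C([0,T];X)\cap L^2(0,T;H^1)$ as $R\to\infty$. By \eqref{uniform}, the limit $U$ lies in $L^\infty(0,T;H^m)\cap L^2(0,T;H^{m+1})$. Lemma \ref{flux}(b) shows that $\cF(U^R)\to\cF(U)$ in $L^2(0,T;L^2)$, so $U$ solves \eqref{main}. Finally, $U_t\in L^2(0,T;H^{m-1})$ by \eqref{Fbound}, and (iii) gives $U\in\cS^m_T$.

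\medskip
\noindent{\bf Step 4.} Uniqueness.

The difference of two solutions of \eqref{main} in $\cS^1_T$ satisfies \eqref{difference} without the last term, and it vanishes at $t=0$. Hence it vanishes on $[0,T]$.

\medskip
\noindent{\bf Step 5.} Blow-up criterion.

The existence time in Step 2 depends only on a bound for the $H^1$ norm. By restarting the solution, we see that $U\in\cS^m_T$ for every $T<T^*$, and that
\begin{equation}\label{continue}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\|U(t)\|_{H^1}=\infty.
\end{equation}
From now on $|n|=1$, so $C$ and $K$ do not depend on the solution. Differentiating the flux once gives
\[
\pa_j\cF(U)=M(n)\cD\pa_jU-\big(\pa_j(v\otimes v),\ v\cdot\na\pa_jn\big)+r_j,
\]
where
\[
r_j=\pa_j(M(n))\,\cD U+\big(-\pa_j(\na n\odot\na n),\ -\pa_jv\cdot\na n+\mu_1\pa_j(|\na n|^2n)\big).
\]
Since $|\na n|^2=-n\cdot\Delta n\le|\Delta n|$, we have $|r_j|\le C|\na n|\,|\na U|$ pointwise. Therefore \eqref{identity} and \eqref{coercive} yield
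\[
\frac12\ddt\|\na U\|^2+c\|\na^2U\|^2\le C\|\na n\|_\infty\|\na U\|\,\|\na^2U\|+I_1+I_2,
\]
where $I_1$ and $I_2$ come from the two transport terms. Let $\omega=\na\times v$, and sum over repeated indices. Using $\na\cdot v=0$, $\Delta v=-\na\times\omega$ and $\na\times(v\cdot\na v)=v\cdot\na\omega-\omega\cdot\na v$, we integrate by parts to find
\begin{align*}
I_1&=\langle\pa_j(v\otimes v),\na\pa_jv\rangle=\langle v\cdot\na v,\Delta v\rangle=\langle\omega\cdot\na v,\omega\rangle\le\|\omega\|_\infty\|\na v\|^2,\\
I_2&=\langle v\cdot\na\pa_jn,\Delta\pa_jn\rangle=-\langle\pa_iv\cdot\na\pa_jn,\pa_i\pa_jn\rangle\\
&=\langle\pa_jn,\pa_iv\cdot\na\pa_i\pa_jn\rangle\le C\|\na n\|_\infty\|\na U\|\,\|\na^2U\|.
\end{align*}
It follows that
\[
\ddt\|\na U\|^2+c\|\na^2U\|^2\le C\big(\|\omega\|_\infty+\|\na n\|_\infty^2\big)\|\na U\|^2.
\]
Suppose that $T^*<\infty$ and that $\|\omega\|_\infty+\|\na n\|_\infty^2$ is integrable on $(0,T^*)$. Then $\|\na U\|$ is bounded and $\|\na^2U\|\in L^2(0,T^*)$, so $\int_0^{T^*}\|U\|_\infty^2\,\mathrm{d}t<\infty$ by \eqref{sobolev}. Now \eqref{energy} with $m=1$ bounds $\|U\|_{H^1}$ on $[0,T^*)$, contradicting \eqref{continue}. This proves Theorem \ref{local}. \qed

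\section{Global well-posedness for small initial data}

We prove Theorem \ref{global}. Let $y=\|U\|_{H^1}^2$. Since $|n|=1$, and $\|U\|_\infty^2\le C\|\na U\|_{H^1}^2$ by \eqref{sobolev}, inequality \eqref{energy} with $m=1$ gives
\[
y'+(c-C_1y)\|\na U\|_{H^1}^2\le0\qquad\text{on }[0,T^*),
\]
where $C_1>0$ depends only on the coefficients. If $y(0)<c/C_1$, then by continuity $y$ is nonincreasing on $[0,T^*)$. Hence $T^*=\infty$ by \eqref{continue}. \qed

\end{document}
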